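\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bel}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bL}{\mathbf L}
\newcommand{\dive}{\operatorname{div}}
\def\epsilon{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title[Nonlinear diffusion from a single measurement]{Determination of a fully nonlinear diffusion equation from a single boundary measurement}
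\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how much of a parabolic equation $\pd_tu=F(x,u,\nabla u,\nabla^2u)$ can be recovered from one experiment at the boundary. We construct a smooth Dirichlet input, independent of the equation and applied on an arbitrary open part of the boundary. The flux that it produces there, during an arbitrarily short time, determines every Taylor coefficient of the local nonlinear Dirichlet-to-Neumann map. If the linearized operator is symmetric for some density, or is known, this measurement determines the underlying manifold and the Taylor series of $F$ up to a formal contact transformation. Neither this gauge nor the restriction to Taylor series can be removed. As a consequence, one measurement determines a body, its heat capacity and its anisotropic conductivity up to a change of the space variables, when the coefficients depend smoothly on the position and analytically on the temperature.
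\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}

Let $M$ be a smooth compact connected manifold with boundary, of dimension $d\geq2$ and with interior $M^\circ$, and let $\Gamma$ be a nonempty open subset of $\pd M$. We write $J^nM$ for the bundle of $n$-jets of real functions on $M$. Let $F$ be a smooth function on $J^2M$ and $N$ a smooth function on $J^1M|_\Gamma$. They define operators which read in coordinates
$$F[u]=F(x,u,\nabla u,\nabla^2u),\quad x\in M,\qquad N[u]=N(x,u,\nabla u),\quad x\in\Gamma.$$
We assume that $F[0]=0$, $N[0]=0$, and that the linearizations of $F$ and $N$ at $u=0$ are of the form
\bel{lin}Lu=\Delta_gu+Bu-qu,\qquad N_1u=\beta\pd_\nu u+\gamma u,\quad\beta>0.\ee
Here $g$ is a Riemannian metric with outward unit normal $\nu$, $B$ is a vector field, and $q,\beta,\gamma$ are functions. For $F$, condition \eqref{lin} only expresses ellipticity at $u=0$. We call $(M,F,N)$ a \emph{model} and consider the problem
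\bel{eq1}
\begin{cases}
\pd_tu=F[u]&\mbox{in }(0,\tau)\times M,\\
u=\Phi&\mbox{on }(0,\tau)\times\pd M,\\
u=0&\mbox{on }\{0\}\times M.
\end{cases}
\ee
The inverse problem is to determine the model from the flux $N[u]$ on $(0,\tau)\times\Gamma$ generated by one input $\Phi$. The input must vanish outside $\Gamma$, and it must be chosen without knowledge of the model.

\subsection{Motivations}

Problem \eqref{eq1} covers heat conduction in a heterogeneous body whose heat capacity and conductivity vary with the temperature. It also covers nonlinear convection, reaction-diffusion processes, viscous Hamilton--Jacobi equations and curvature flows of graphs. In these examples $F$ is the constitutive law of the medium, and the law $N$ of the measured flux is usually unknown as well.

The general uniqueness theorems for such laws use a Dirichlet-to-Neumann (DN) map. They therefore require infinitely many experiments, with the medium brought back to rest after each of them. Their proofs differentiate the data with respect to the input, which is impossible when there is only one input. It is natural to ask whether the repetition is necessary.

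\subsection{Known results}

For linear diffusion equations one experiment suffices. The method goes back to \cite{AS,CY} and was developed in \cite{KLLY} and by Kian \cite{Ki}, who recovers coefficients, sources and an obstacle at once. Countably many boundary profiles are switched on at different times, and their responses are separated by analyticity in time. Versions with interior sources are proved in \cite{HLYZ} for closed manifolds and in \cite{LW} for complete ones. All these proofs use the superposition principle.

For nonlinear equations with space-dependent laws, the study of the DN map began with \cite{Is}. Semilinear terms are recovered from lateral data in \cite{KU} and, up to a gauge, in \cite{KLL}. The case of an arbitrary set $\Gamma$ is treated in \cite{FKU2} for $\pd_tu-\Delta u+f(t,x,u)=0$ in a Euclidean domain, with $f$ analytic in $u$ and $f=O(u^2)$. Particular quasilinear structures are considered in \cite{CaK,CG,ChK,FKU1}. For elliptic equations, anisotropic conductivities $a(x,u)$ are studied in \cite{SuU}, and the gauge $u\mapsto\kappa(x,u)$ appears in \cite{Su}. These results use infinitely many measurements.

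With finitely many lateral measurements, the results that we know concern laws independent of $x$ \cite{CD,COY}, or polynomial reaction terms in one space dimension, with as many experiments as unknown coefficients \cite{CGHR}. The recent work \cite{ASS} shows that one random experiment identifies an unknown in a finite dimensional class, for several problems including a semilinear elliptic one. As far as we know, the determination of a general space-dependent law from one boundary measurement has remained open. For fully nonlinear parabolic equations we know of no description of the gauge, even when the whole DN map is given.

\section{Statement of the main results}

We compare models $(M_j,F^j,N^j)$, $j=1,2$, whose boundaries have a common open part $\Sigma$ in which $\Gamma$ is relatively compact. The objects in \eqref{lin} are then denoted by $L^j$, $g_j$, $B_j$, and so on.

We first construct the input, which depends only on $\Gamma$ and $\Sigma$. Fix a countable subset of $\cC_0^\infty(\Gamma)$ that is dense for the $\cC^3$ norm. Consider the functions
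$$e^{-1/t}\left(\eta_0(x)+t\eta_1(x)+\dots+t^n\eta_n(x)\right),\quad t>0,$$
with $n\geq0$ and $\eta_0,\dots,\eta_n$ in this subset, extended by zero to $t\leq0$. We enumerate them as $(h_i)_{i\geq1}$ and multiply each by a positive constant so that $\|h_i\|_{\cC^i([0,1]\times\Sigma)}\leq1$. The sequence $(h_i)$ is then bounded in every space $\cC^n([0,1]\times\Sigma)$. Choose a sequence $(i_k)_{k\geq1}$ in which each positive integer occurs infinitely often, and set
\bel{Phi}\Phi(t,x)=\sum_{k=1}^\infty\epsilon_kh_{i_k}(t-t_k,x),\qquad t_k=2^{-k},\quad\epsilon_k=e^{-k!}.\ee

Let $\mathcal F$ be the Fr\'echet space of smooth functions on $[0,1]\times\Sigma$ that are supported in $[0,1]\times\overline\Gamma$ and vanish to infinite order at $t=0$. We call $\Phi\in\mathcal F$ \emph{admissible} if, for every $i$, there are infinitely many $k$ such that
\bel{adm}\|\Phi-\epsilon_kh_i(\cdot-t_k,\cdot)\|_{\cC^4([0,2t_k]\times\Sigma)}<\epsilon_k^k.\ee
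The function \eqref{Phi} is admissible. Indeed, on $[0,2t_k]$ its terms of index less than $k$ vanish, and those of index greater than $k$ add up to $O(\epsilon_{k+1})=O(\epsilon_k^{k+1})$.

Admissible inputs even form a dense $G_\delta$ subset of $\mathcal F$. For given $i$ and $k_0$, the set where \eqref{adm} holds for some $k\geq k_0$ is open. If $\Phi_0\in\mathcal F$ vanishes near $t=0$, this set contains $\Phi_0+\epsilon_kh_i(\cdot-t_k,\cdot)$ for all large $k$. Such functions $\Phi_0$ are dense, so Baire's theorem applies.

Let $\cP_m^n$ be the space of smooth functions on $J^nM$ that are homogeneous polynomials of degree $m$ on each fibre. For $P\in\cP^n_m$ we write $P(u_1,\dots,u_m)$ for the symmetric $m$-linear operator with $P(u,\dots,u)=P[u]$, and $P'[u]$ for the differential of $P$ at $u$. The Taylor series of $F$ and $N$ at $u=0$ are written $\sum_{m\geq1}F_m$ and $\sum_{m\geq1}N_m$, so that $F_m\in\cP_m^2$ and $F_1=L$.

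Let $h$ be a smooth function on $\R\times\pd M$ that vanishes for $t\ll0$. The formal solution $\sum\epsilon^mu_m$ with Dirichlet data $\epsilon h$ is defined by
\bel{um}(\pd_t-L)u_m=\sum_{n=2}^m\ \sum_{k_1+\dots+k_n=m}F_n(u_{k_1},\dots,u_{k_n}),\qquad u_m|_{\pd M}=\begin{cases}h,&m=1,\\0,&m\geq2,\end{cases}\ee
with $u_m=0$ for $t\ll0$. The Taylor coefficients of the local DN map are
\bel{Lam}\Lambda_m(h)=\sum_{n=1}^m\ \sum_{k_1+\dots+k_n=m}N_n(u_{k_1},\dots,u_{k_n})\quad\mbox{on }\R\times\Gamma.\ee
As recalled in Section 3, for $\Phi\in\mathcal F$ and small $\tau$, problem \eqref{eq1} has a unique classical solution. Our first result reduces all the operators $\Lambda_m$ to one measurement.

\begin{thm}\label{t1}
Let $\Phi$ be admissible, for instance given by \eqref{Phi}. For $j=1,2$, let $u^j$ be the solution of \eqref{eq1} for a model $(M_j,F^j,N^j)$. If, for some $\tau>0$,
\bel{data}N^1[u^1](t,x)=N^2[u^2](t,x),\quad(t,x)\in(0,\tau)\times\Gamma,\ee
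then
\bel{all}\Lambda_m^1(h)=\Lambda_m^2(h),\quad m\geq1,\ h\in\cC_0^\infty(\R\times\Gamma).\ee
\end{thm}

We now describe the gauge. Put $\mathcal E=\{u\in\cC^\infty(M):u|_{\pd M}\in\cC_0^\infty(\Gamma)\}$. A \emph{generator} of degree $m\geq2$ is an element $W\in\cP_m^1$ such that $W[u]=0$ on $\pd M$ for all $u\in\mathcal E$. In particular, the coefficients of $W$ vanish on $\Gamma$. We denote by $e^{sW}[u]=u+sW[u]+\cdots$ the solution, as a formal power series in $u$, of the Hamilton--Jacobi equation
$$\pd_sw=W(x,w,\nabla w),\quad w|_{s=0}=u.$$
By the method of characteristics, this series describes the action on graphs of the contact flow of $J^1M$ with Hamiltonian $W$.

\begin{defn}\label{d1}
Two models are equivalent if there are a diffeomorphism $\iota:M_2\to M_1$ equal to the identity on $\Gamma$, a positive function $\kappa\in\cC^\infty(M_2)$ equal to $1$ on $\Gamma$, and generators $W_m$ of degree $m$ on $M_2$, $m\geq2$, such that the formal contact transformation
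$$\Psi=\cdots\circ e^{W_3}\circ e^{W_2}\circ\Psi_1,\qquad\Psi_1u=\kappa\,(u\circ\iota),$$
satisfies, in the sense of formal power series in $u$,
\bel{equiv}F^2[\Psi[u]]=\Psi'[u]F^1[u]\ \mbox{ on }M_2,\qquad N^2[\Psi[u]]=N^1[u]\ \mbox{ on }\Gamma.\ee
\end{defn}

Only finitely many factors contribute to each homogeneous term of $\Psi$. The identities \eqref{equiv} say that $\Psi$ maps solutions to solutions and preserves the flux.

\begin{thm}\label{t2}
Assume one of the following conditions:
\begin{itemize}
\item[(i)] for $j=1,2$, the vector field $B_j$ is a gradient for the metric $g_j$;
\item[(ii)] $M_1=M_2$ and $L^1=L^2$.
\end{itemize}
Then \eqref{all} holds if and only if the two models are equivalent. In particular, the single measurement \eqref{data} implies that they are equivalent.
\end{thm}

Condition (i) means that $L^j$ is symmetric for some smooth positive density. Our third result shows that, for smooth laws, finitely many experiments never determine the DN map itself, even near zero.

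\begin{thm}\label{t3}
Let $(M,F,N)$ be a model, and consider finitely many classical solutions of \eqref{eq1} on $[0,\tau]$, with arbitrary inputs. There is $G\in\cC^\infty(J^1M)$, flat on the zero section, such that these functions also solve $\pd_tu=F[u]+G[u]$, while the models $(M,F,N)$ and $(M,F+G,N)$ give different fluxes on $(0,\tau)\times\Gamma$ for some arbitrarily small inputs in $\cC_0^\infty((0,\tau)\times\Gamma)$.
\end{thm}

For the usual physical models the gauge reduces to a change of the space variables.

\begin{cor}\label{c1}
Assume \eqref{data} for an admissible input, and one of the conditions (i), (ii). Assume also that both models satisfy (a), or that both satisfy (b):
\begin{itemize}
\item[(a)] in coordinates $F[u]=\sum a^{kl}(x,u)\pd_k\pd_lu+b(x,u,\nabla u)$, and $F$ and $N$ vanish on constant functions;
\item[(b)] $F[u]=\Delta_gu+f(x,u)$.
\end{itemize}
Then there is a diffeomorphism $\iota:M_2\to M_1$, equal to the identity on $\Gamma$, such that
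\bel{c1a}F^2[u\circ\iota]=F^1[u]\circ\iota,\qquad N^2[u\circ\iota]=N^1[u]\ee
as formal power series. If $F^j$ and $N^j$ are real analytic on each fibre, then \eqref{c1a} holds for every $u\in\cC^\infty(M_1)$.
\end{cor}

\begin{cor}\label{c2}
For $j=1,2$, let $M_j=\overline{\Omega_j}$, where $\Omega_j\subset\R^d$ is a smooth bounded connected open set with Euclidean outward normal $n_j$. Let $\rho_j(x,u)$ be positive and let $a_j(x,u)$ be a symmetric positive definite matrix, both smooth on $M_j\times\R$ and real analytic in $u$. Let $u^j$ solve
$$\rho_j(x,u^j)\pd_tu^j=\dive\left(a_j(x,u^j)\nabla u^j\right)$$
with zero initial value and the same admissible input $\Phi$. If the heat fluxes $a_j(x,u^j)\nabla u^j\cdot n_j$ agree on $(0,\tau)\times\Gamma$ for some $\tau>0$, then there is a diffeomorphism $\iota:M_2\to M_1$, equal to the identity on $\Gamma$, such that on $M_2\times\R$
$$\rho_2(x,u)=|\det\iota'(x)|\,\rho_1(\iota(x),u),\qquad a_2(x,u)=|\det\iota'(x)|\,\iota'(x)^{-1}a_1(\iota(x),u)\,\iota'(x)^{-T}.$$
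If moreover $a_1,a_2$ are scalar and $n_1=n_2$ on $\Gamma$, then $\Omega_1=\Omega_2$, $\rho_1=\rho_2$ and $a_1=a_2$.
\end{cor}

These results need no geometric condition and no a priori bound. The inaccessible part of the boundary is unknown and may include obstacles. Contact transformations cannot be avoided in Theorem \ref{t2}. For example, the generator $\chi|\nabla u|^2$ with $\chi\in\cC_0^\infty(M^\circ)$ turns the heat equation into an equivalent equation containing the term $-2\chi|\nabla^2u|^2$. We do not prove that the series $\Psi$ converges in general, and we do not treat an unknown drift that is not a gradient. Unlike \cite{FKU2,KU}, which use the DN map, we consider only laws independent of time.

Theorem \ref{t1} rests on the idea of \cite{AS,KLLY,Ki}. In those works the response to the first pulse is continued analytically and subtracted from the data, which exposes the second pulse. Here the pulses interact, and the response need not be analytic since $F$ is only smooth. We therefore let the pulses accumulate at the initial time, each being smaller than a high power of the one that follows it. Each pulse then meets a medium that is almost at rest. A quantitative continuation estimate, applied to one Taylor coefficient at a time, replaces the subtraction. For finite dimensional analytic control systems, the existence and genericity of such universal inputs are due to Sussmann \cite{Sus} and to Sontag and Wang \cite{SW}.

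The proof of Theorem \ref{t2} uses higher order linearization \cite{KLU} and, for the linear part, the boundary control method \cite{BK,KKL}. The gauge is built degree by degree, as in Poincar\'e's normal form. The new step concerns the terms of degree $m\geq2$. As in Carleman linearization, a tensor product of $m$ solutions of the linear equation solves a heat equation on $M^m$. The nonlinearity acts only on the diagonal of $M^m$, whose complement is connected. Unique continuation around the diagonal then takes the place of geometric optics solutions.

\subsection{Outline}
Section 3 treats the forward problem and analyticity in time, and Section 4 proves Theorem \ref{t1}. Section 5 contains the argument on $M^m$. Theorems \ref{t2} and \ref{t3} are proved in Sections 6 and 7, and the corollaries in Section 8.

\section{Analytic extension of solutions}

Fix $\alpha\in(0,1)$ and $T>0$. By a classical solution we mean a solution of class $\cC^{1+\alpha/2,2+\alpha}$. Let $X_T$ and $Z_T$ be the spaces of functions of this class on $[0,T]\times M$ and on $[0,T]\times\pd M$ that vanish at $t=0$ together with their time derivative. Let $Y_T$ be the space of functions in $\cC^{\alpha/2,\alpha}([0,T]\times M)$ that vanish at $t=0$. By Schauder theory \cite[Chapter IV, Theorem 5.2]{LSU}, the operator
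$$\mathcal A_\lambda:X_T\to Y_T\times Z_T,\qquad\mathcal A_\lambda u=\left((\pd_t-\lambda L)u,\ u|_{\pd M}\right),$$
is an isomorphism for $\lambda=1$. The same theory gives smooth solutions of the linear problem for smooth data that are compatible to all orders.

The map $u\mapsto(\pd_tu-F[u],u|_{\pd M})$ is smooth between the same spaces, and its differential at $0$ is $\mathcal A_1$. By the inverse function theorem, every small $h\in Z_T$ is the Dirichlet value of a small solution $u^h\in X_T$, which depends smoothly on $h$. Differentiating the equation in $\epsilon$, we obtain for $x\in\Gamma$ and $m\geq1$
\bel{taylor}N[u^{\epsilon h}](t,x)=\sum_{n=1}^m\epsilon^n\Lambda_n(h)(t,x)+O(\epsilon^{m+1}),\ee
uniformly in $t\in[0,T]$. Moreover, $h\mapsto\Lambda_n(h)(\cdot,x)$ is a continuous homogeneous polynomial from $Z_T$ to $\cC([0,T])$.

Suppose that the $2$-jets of two classical solutions stay in a fibrewise convex neighborhood of the zero section on which $F$ is elliptic. Their difference then solves a linear parabolic equation with bounded coefficients. By the maximum principle, they coincide as long as their inputs do. Thus the solution of \eqref{eq1} is unique for small $\tau$, and $h\mapsto u^h$ is causal and commutes with delays. For $\Phi\in\mathcal F$ a solution exists for small $\tau$, because $\theta(t/\tau)\Phi\to0$ in $\mathcal F$ as $\tau\to0$ when $\theta\in\cC_0^\infty(\R)$ equals $1$ on $[0,1]$.

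We obtain analyticity by the scaling argument of \cite{An}.

\begin{thm}\label{t4}
Let $u_m$ be given by \eqref{um} with $h=h_i$. There is $\varrho\in(0,1)$ such that, for every $m$, the map $\lambda\mapsto u_m(\lambda\,\cdot,\cdot)$ extends from $(1-\varrho,1+\varrho)$ to a bounded holomorphic function on the disc $|\lambda-1|<\varrho$, with values in the complexification of $X_T$.
\end{thm}

\begin{proof}
Choose $\varrho\in(0,1)$ so that $\mathcal A_\lambda$ is invertible for complex $\lambda$ with $|\lambda-1|\leq\varrho$. Since $|e^{-1/(\lambda t)}|=e^{-\mathrm{Re}(1/\lambda)/t}$, the map $\lambda\mapsto h(\lambda\,\cdot,\cdot)$ is holomorphic for $\mathrm{Re}\,\lambda>0$, with values in the complexification of $Z_T$. Define
$$u_{1,\lambda}=\mathcal A_\lambda^{-1}(0,h(\lambda\,\cdot,\cdot)),\qquad u_{m,\lambda}=\mathcal A_\lambda^{-1}\Big(\lambda\sum_{n=2}^m\ \sum_{k_1+\dots+k_n=m}F_n(u_{k_1,\lambda},\dots,u_{k_n,\lambda}),\ 0\Big).$$
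Each $F_n$ is a bounded multilinear map from $X_T^n$ to $Y_T$. By induction, $u_{m,\lambda}$ is holomorphic near the closed disc. For real $\lambda$, the functions $u_m(\lambda\,\cdot,\cdot)$ satisfy the same recursion, so they are equal to $u_{m,\lambda}$.
\end{proof}

\begin{lem}\label{l1}
Let $D\in\cC([0,\infty))$ and $\varrho\in(0,1)$. Assume that the functions $\lambda\mapsto D(\lambda s)$, $s\in(0,T]$, have uniformly bounded holomorphic extensions to the disc $|\lambda-1|<\varrho$. If $\sup_{[0,t_k]}|D|\leq C\epsilon_k$ for infinitely many $k$, then $D=0$ on $[0,T]$.
\end{lem}

\begin{proof}
We may assume that the uniform bound is $1$. Put $\mu(s)=\sup_{[0,s]}|D|$ and $b=1+\varrho/2$. In the disc slit along $(1-\varrho,1]$, the harmonic measure of the slit is bounded below on $(1,b]$ by some $\vartheta\in(0,1)$. On the slit we have $|D(\lambda s)|\leq\mu(s)$. The two constants theorem gives
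$$\mu(bs)\leq\mu(s)^\vartheta,\quad0<s\leq T.$$
Starting from $s=t_k$, we pass $T$ after at most $C'k$ iterations. Hence, for infinitely many $k$,
$$\mu(T)\leq\left(Ce^{-k!}\right)^{\vartheta^{C'k}}.$$
The right side tends to zero, because $k!\,\vartheta^{C'k}\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We first prove \eqref{all} for the pulses $h_i$, and then for general inputs.

\textbf{Step 1.} Fix $i\geq1$ and $x\in\Gamma$, and set
$$D_m(t)=\Lambda_m^1(h_i)(t,x)-\Lambda_m^2(h_i)(t,x),\quad t\geq0.$$
Let $m\geq1$ and assume that $D_n=0$ for all $n<m$. We show that $D_m=0$. The constants below may depend on the models and on $i,x,m$, but not on $k$.

Let $k>m$ be a large integer for which \eqref{adm} holds. On $[0,2t_k]$ write $\Phi=\epsilon_kh_i(\cdot-t_k,\cdot)+r_k$. Extend $r_k$ to $[2t_k,1]$ by its Taylor polynomial of degree one in $t$ at $2t_k$. By \eqref{adm}, the extension satisfies $\|r_k\|_{Z_1}\leq C\epsilon_k^k$.

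By uniqueness, $u^j$ coincides on $[0,2t_k]$ with the small solution whose input is $\epsilon_kh_i(\cdot-t_k,\cdot)+r_k$. The solution map is Lipschitz near $0\in Z_1$, so removing $r_k$ changes the flux at $x$ by $O(\epsilon_k^k)$. Invariance under delays and \eqref{taylor} now give
$$N^j[u^j](t_k+s,x)=\sum_{n=1}^m\epsilon_k^n\Lambda_n^j(h_i)(s,x)+O(\epsilon_k^{m+1}),\quad s\in[0,t_k].$$
Subtracting these identities and using \eqref{data}, we find
$$\sup_{[0,t_k]}|D_m|\leq C\epsilon_k$$
for infinitely many $k$. By \eqref{Lam} and Theorem \ref{t4}, Lemma \ref{l1} applies to $D_m$ for every $T$. Thus $D_m=0$, and by induction this holds for all $m$.

\textbf{Step 2.} Let $h\in\cC_0^\infty(\R\times\Gamma)$. After a translation in time, we may assume that $h$ is supported in $t>0$. Fix $T>0$. The Bernstein polynomials in $t$ of $e^{1/t}h$ on $[0,T]$ have coefficients in $\cC_0^\infty(\Gamma)$ and converge in $\cC^3([0,T]\times\Sigma)$. Hence $h$ is a limit in $Z_T$ of multiples of the functions $h_i$. Since $\Lambda^j_m$ is homogeneous and continuous, Step 1 gives $\Lambda_m^1(h)=\Lambda_m^2(h)$ for $t\leq T$. As $T$ is arbitrary, \eqref{all} follows.\qed

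\section{Unique continuation on the product manifold}

In this section $M$ and $L$ are fixed, and the drift $B$ is arbitrary. Integrals and the formal adjoint $L^*$ refer to the measures of $g$. For $h\in\cC_0^\infty(\R\times\Gamma)$, we denote by $v^h$ the function $u_1$ of \eqref{um}. For an $m$-linear differential operator $W$ we put
$$(\cL W)(u_1,\dots,u_m)=\sum_{l=1}^mW(u_1,\dots,Lu_l,\dots,u_m)-L\big(W(u_1,\dots,u_m)\big).$$
The following result identifies the perturbations of degree $m$ that are invisible from $\Gamma$.

\begin{prop}\label{p1}
Let $m\geq2$ and $Q\in\cP_m^2$. Let $R$ be a smooth function on $J^1M|_\Gamma$ that is a homogeneous polynomial of degree $m$ on each fibre. Assume that, for every $h\in\cC_0^\infty(\R\times\Gamma)$, the solution of
\bel{w}(\pd_t-L)w=Q[v^h],\qquad w|_{\pd M}=0,\qquad w=0\ \mbox{ for }t\ll0,\ee
satisfies $\pd_\nu w=R[v^h]$ on $\R\times\Gamma$. Then there is a generator $W$ of degree $m$ such that $Q=\cL W$, and $R[u]=\pd_\nu(W[u])$ on $\Gamma$ for all $u\in\cC^\infty(M)$.
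\end{prop}

We use two classical unique continuation theorems.
\begin{itemize}
\item[(U1)] On a connected manifold, a solution of a homogeneous second order elliptic equation with smooth real coefficients is zero if it vanishes on a nonempty open set, or if its Cauchy data vanish on a nonempty open part of the boundary \cite{Ar}.
\item[(U2)] Let $I$ be an open interval. A smooth solution of $\pd_tp=Lp$, or of $\pd_tp=L^*p$, on $I\times M$ is zero if its Cauchy data vanish on $I\times\Gamma$ \cite{SS}.
\end{itemize}

Let $A$ be the Dirichlet realization of $L$ in $L^2(M)$, and let $S(t)$ be the analytic semigroup that it generates. We fix $c>0$ so large that
\bel{smooth}\|S(t)\|_{L^2(M)\to H^s(M)}\leq C_s(1+t^{-s/2})e^{ct},\quad t>0,\ s\geq0,\ee
and that the terms of order zero of $z-L$ and $z-L^*$ are positive for $z>c$. We put
$$\cD=\bigcap_kD(A^k)=\{\phi\in\cC^\infty(M):L^k\phi|_{\pd M}=0\mbox{ for all }k\geq0\}.$$
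By elliptic regularity, for fixed $z>c$ the norms $\|(z-A)^k\phi\|_{L^2}$ define the $\cC^\infty$ topology on $\cD$.

\begin{lem}\label{l2}
For every $\delta>0$, the functions $v^h(0)$ with $h\in\cC_0^\infty((-\delta,0)\times\Gamma)$ are dense in $\cD$.
\end{lem}

\begin{proof}
A continuous linear form on $\cD$ can be written $\phi\mapsto\langle(z-A)^k\phi,f\rangle$ with $f\in L^2(M)$. Put $p(s)=(z-A^*)^kS(s)^*f$ for $s>0$. Since $h$ vanishes near $t=0$, Green's formula gives
$$\langle(z-A)^kv^h(0),f\rangle=-\int_{-\delta}^0\int_\Gamma h(t)\,\pd_\nu p(-t)\,dt.$$
If this vanishes for all $h$, then $p=0$ on $(0,\delta)\times M$ by (U2). Hence $S(s)^*f=0$ for small $s>0$, and $f=0$. The Hahn--Banach theorem gives the claim.
\end{proof}

In a chart $\mathcal O$ of $M$, an $m$-linear differential operator and its symbol are written
$$W(u_1,\dots,u_m)=\sum w_{\alpha_1\dots\alpha_m}(x)\,\pd^{\alpha_1}u_1\cdots\pd^{\alpha_m}u_m,\qquad\sigma_W(x,\xi)=\sum w_{\alpha_1\dots\alpha_m}(x)\,\xi_1^{\alpha_1}\cdots\xi_m^{\alpha_m}.$$
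We let $W$ act on functions $\Theta(x_1,\dots,x_m)$ by taking the same derivatives and restricting to $x_1=\dots=x_m=x$. With $\bL=L_{x_1}+\dots+L_{x_m}$, we have $(\cL W)(\Theta)=W(\bL\Theta)-L(W(\Theta))$. The total order of $W$ is the degree of $\sigma_W$ in $\xi$. Its order in the first argument is the degree in $\xi_1$.

\begin{lem}\label{l3}
Let $m\geq2$. The following statements hold in every chart $\mathcal O$, including boundary charts.
\begin{itemize}
\item[(1)] If $W\neq0$ has total order $k$, then $\cL W$ has total order $k+2$. In particular, $\cL$ is injective.
\item[(2)] If $W\neq0$ has order $k$ in the first argument, then the part of $\sigma_{\cL W}$ that is homogeneous of degree $k+1$ in $\xi_1$ is nonzero, and it has positive degree in $(\xi_2,\dots,\xi_m)$.
\item[(3)] Let $y=x_1^1-x_2^1$ be the difference of the first coordinates of $x_1$ and $x_2$. Every $m$-linear differential operator $Q$ can be written $Q=\cL W+P$, where $W$ and $P$ have smooth coefficients and $P(y^2\Theta)=0$ for all $\Theta$.
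\end{itemize}
\end{lem}

\begin{proof}
The leading part of $\sigma_{\cL W}$ is the product of the leading part of $\sigma_W$ and of the nonzero polynomial
$$E(x,\xi)=\sum_{l=1}^m|\xi_l|_g^2-\Big|\sum_{l=1}^m\xi_l\Big|_g^2.$$
This gives (1). For (2), let $w$ be the part of $\sigma_W$ of degree $k$ in $\xi_1$. By the Leibniz rule, the part of $\sigma_{\cL W}$ of degree $k+1$ in $\xi_1$ is
$$-2g(\xi_1,\xi_2+\dots+\xi_m)\,w-2g(\xi_1,d_xw)+\pd_{\xi_1}w\cdot\pd_x|\xi_1|_g^2.$$
Let $n$ be the degree of $w$ in $(\xi_2,\dots,\xi_m)$, as a polynomial with coefficients depending on $x\in\mathcal O$ and $\xi_1$. The first term has degree $n+1$ in these variables, and the other two have degree at most $n$. This proves (2).

For (3), note that $\Theta\mapsto P(y\Theta)$ has symbol $\pd_*\sigma_P$, where $\pd_*=\pd_{\xi_{1,1}}-\pd_{\xi_{2,1}}$. Choose linear coordinates in $\xi$ in which $\pd_*$ is a partial derivative. Since $\pd_*^2E=4g^{11}>0$, we can divide by $E$ in the corresponding variable. The leading part of $\sigma_Q$ thus equals $Ew+p$, where $w$ and $p$ are homogeneous, have smooth coefficients, and $\pd_*^2p=0$. If $W_0$ and $P_0$ have symbols $w$ and $p$, then $Q-\cL W_0-P_0$ has lower total order than $Q$. We conclude by induction on this order.
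\end{proof}

\begin{lem}\label{l4}
Let $y$ be a coordinate function, $H$ a second order elliptic operator with smooth coefficients, and $U$ a distribution supported in $\{y=0\}$. If $U(H(y^2\Theta))=0$ for all test functions $\Theta$, then $U=0$.
\end{lem}

\begin{proof}
Locally $U=\sum_{k=0}^nU_k\otimes\delta^{(k)}(y)$. The coefficient of $\delta^{(n+2)}(y)$ in $H^*U$ is $U_n$ times a nowhere vanishing function. The hypothesis $y^2H^*U=0$ means that only $\delta(y)$ and $\delta'(y)$ occur in $H^*U$. Hence $U_n=0$, and we repeat the argument.
\end{proof}

\textbf{Proof of Proposition \ref{p1}.} Steps 1 and 2 produce a distribution supported on the diagonal. Step 3 constructs $W$, and Steps 4 and 5 establish its boundary conditions.

\textbf{Step 1.} For $z>mc$ and $\eta\in\cC_0^\infty(\Gamma)$, let $\psi$ solve $(z-L^*)\psi=0$ with $\psi|_{\pd M}=\eta$. For $f\in\cC^\infty(M)$, Green's formula reads
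\bel{green}\int_M\big((z-L)f\big)\psi=\int_{\pd M}\Big(f\big(\pd_\nu\psi-g(B,\nu)\eta\big)-\eta\,\pd_\nu f\Big).\ee
Define the symmetric form
$$\ell(u_1,\dots,u_m)=\int_MQ(u_1,\dots,u_m)\psi+\int_\Gamma R(u_1,\dots,u_m)\eta.$$
By Duhamel's formula and elliptic regularity, the solution of \eqref{w} satisfies $\|w(t)\|_{H^2}+\|\pd_tw(t)\|_{L^2}=O(e^{mct})$. Multiply \eqref{w} by $e^{-zt}\psi$, integrate, and use \eqref{green} and the hypothesis. After polarization in $h$ we get
\bel{id}\int_\R e^{-zt}\ell\big(v^{f_1}(t),\dots,v^{f_m}(t)\big)\,dt=0,\quad f_1,\dots,f_m\in\cC_0^\infty(\R\times\Gamma).\ee

Let $\cS$ be the space of smooth solutions of $\pd_tv=Lv$ on $[0,\infty)\times M$ whose lateral trace has compact support in $[0,\infty)\times\Gamma$. These solutions are $O(e^{ct})$ in every $\cC^k(M)$. For $v_1,\dots,v_m\in\cS$ put
$$I(v_1,\dots,v_m)=\int_0^\infty e^{-zt}\ell\big(v_1(t),\dots,v_m(t)\big)\,dt.$$
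We claim that $I$ depends only on the initial values $v_l(0)$. By symmetry and multilinearity, it suffices to show that $I=0$ when $v_1(0)=0$.

In that case $\pd_t^kv_1(0)=L^kv_1(0)=0$ for all $k$, so the extension of $v_1$ by zero is of the form $v^{f_1}$. For $l\geq2$, extend the trace of $v_l$ to some $f_l\in\cC_0^\infty(\R\times\Gamma)$. For $t\geq0$ we have $v_l=v^{f_l}+S(t)\phi_l$ with $\phi_l\in\cD$. If each $\phi_l$ equals $v^{f_l'}(0)$ for some $f_l'\in\cC_0^\infty((-1,0)\times\Gamma)$, then $I=0$ by \eqref{id} applied to $f_1,f_2+f_2',\dots,f_m+f_m'$. The general case follows from Lemma \ref{l2}, since $I$ is continuous in each $\phi_l\in\cD$.

\textbf{Step 2.} Let $\hat M$ be the double of $M$, and extend $g,B,q$ smoothly to it. The open set $\tilde M=\hat M\setminus(\pd M\setminus\Gamma)$ is connected. Let $\phi\in\cC_0^\infty(\tilde M)$. By Borel's lemma there is a smooth function $f$, supported in $[0,1]\times(\Gamma\cap\operatorname{supp}\phi)$, with $\pd_t^kf(0)=L^k\phi|_{\pd M}$ for all $k$. The solution with initial value $\phi|_M$ and lateral trace $f$ belongs to $\cS$. By Step 1, we can define a multilinear form on $\cC_0^\infty(\tilde M)$ by
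$$U(\phi_1,\dots,\phi_m)=I(v_1,\dots,v_m),\qquad v_l\in\cS,\quad v_l(0)=\phi_l|_M.$$
For any given $n$, the terms of index greater than $n$ in Borel's series can be made arbitrarily small in $\cC^n$. We may therefore choose $f$ with $\|f\|_{\cC^n}\leq C\|\phi\|_{\cC^{3n}}$. The Schauder estimates and \eqref{smooth} then show that $U$ is continuous. By the kernel theorem, $U$ is a distribution on $\tilde M^m$.

The function $\pd_tv_l$ belongs to $\cS$ and has initial value $L\phi_l|_M$. Integrating the derivative of $e^{-zt}\ell(v_1(t),\dots,v_m(t))$ over $(0,\infty)$, we obtain
\bel{U}U\big((z-\bL)\Theta\big)=\ell(\Theta)\ee
for $\Theta=\phi_1\otimes\dots\otimes\phi_m$, and by density for all $\Theta\in\cC_0^\infty(\tilde M^m)$.

The distribution $\ell$ is supported on the diagonal $\{x_1=\dots=x_m\}$. Outside the diagonal, $U$ is therefore a smooth solution of a homogeneous elliptic equation. The diagonal has codimension $(m-1)d\geq2$, so its complement in $\tilde M^m$ is connected. Moreover, $U=0$ on $(\hat M\setminus M)\times\tilde M^{m-1}$, because there we can take $v_1=0$. By (U1), \emph{$U$ is supported on the diagonal}.

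\textbf{Step 3.} In a chart $\mathcal O$ of $M$, write $Q=\cL W+P$ as in Lemma \ref{l3}(3). The operators $W$ and $P$ do not depend on $z$ or $\eta$. Put
\bel{UW}U_W(\Theta)=U(\Theta)+\int_MW(\Theta)\psi.\ee
This distribution is supported on the diagonal, hence in $\{y=0\}$. For $\Theta\in\cC_0^\infty((\mathcal O\cap M^\circ)^m)$, \eqref{U} and the equation $L^*\psi=z\psi$ give
$$U_W\big((z-\bL)\Theta\big)=\int_MP(\Theta)\psi.$$
By Lemma \ref{l4}, $U_W=0$ on $(\mathcal O\cap M^\circ)^m$. Consequently, $f=P(\Theta)\in\cC_0^\infty(M^\circ)$ is orthogonal to $\psi$ for all $z$ and $\eta$. By \eqref{green}, $\pd_\nu(z-A)^{-1}f=0$ on $\Gamma$ for all $z>mc$. Inverting the Laplace transform gives $\pd_\nu S(t)f=0$ on $\Gamma$ for $t>0$, and (U2) gives $f=0$.

Thus $P=0$ and $Q=\cL W$ in $\mathcal O$, up to the boundary by continuity. The operator $\cL$ is injective on every open set and commutes with permutations of the arguments. Hence the local operators $W$ define a symmetric operator on $M$. Since $Q$ has order at most two in each argument, Lemma \ref{l3}(2) shows that $W\in\cP_m^1$.

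\textbf{Step 4.} Formula \eqref{UW} now defines a distribution on $\tilde M^m$. By Steps 2 and 3, it is supported on the set of points $(x,\dots,x)$ with $x\in\Gamma$. For $\Theta\in\cC^\infty(M^m)$, the identity $Q=\cL W$ and \eqref{green} give
\bel{ellb}\ell(\Theta)=-\int_MW\big((z-\bL)\Theta\big)\psi+\mathfrak b(\Theta),\ee
where
$$\mathfrak b(\Theta)=\int_{\pd M}W(\Theta)\big(\pd_\nu\psi-g(B,\nu)\eta\big)+\int_\Gamma\big(R(\Theta)-\pd_\nu(W(\Theta))\big)\eta.$$
Hence $U_W((z-\bL)\Theta)=\mathfrak b(\Theta)$ for $\Theta\in\cC_0^\infty(\tilde M^m)$.

Let $\mathcal O\subset\tilde M$ be a coordinate neighborhood of a point of $\Gamma$, in which $\Gamma=\{r=0\}$ for a coordinate $r$. Take $\mathcal O$ so small that it misses some nonempty open set $\Gamma'\subset\Gamma$. Lemma \ref{l4}, with $y=r(x_1)$, shows that
\bel{crit}r(x_1)^2\,\mathfrak b=0\mbox{ on }\mathcal O^m\quad\Longrightarrow\quad\mathfrak b=0\mbox{ on }\mathcal O^m.\ee

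First let $\eta\in\cC_0^\infty(\Gamma')$. For $\Theta\in\cC_0^\infty(\mathcal O^m)$ we have $\mathfrak b(\Theta)=\int_\Gamma W(\Theta)\pd_\nu\psi$. Since $W$ has order at most one in the first argument, \eqref{crit} shows that this integral vanishes. Let $p$ solve $(z-L)p=0$ with $p=W(\Theta)$ on $\pd M$. By \eqref{green}, $\int\eta\,\pd_\nu p=0$ for all $\eta\in\cC_0^\infty(\Gamma')$. The Cauchy data of $p$ vanish on $\Gamma'$, so $p=0$ by (U1). As $\Theta$ and $\mathcal O$ are arbitrary, all coefficients of $W$ vanish on $\Gamma$.

It follows that, on $\Gamma$, the operator $\Theta\mapsto\pd_\nu(W(\Theta))$ has order at most one in each argument. Thus \eqref{crit} applies for every $\eta\in\cC_0^\infty(\Gamma)$. It gives $R(\Theta)=\pd_\nu(W(\Theta))$ on $\Gamma$.

\textbf{Step 5.} Since $W\in\cP_m^1$, there is $\omega\in\cC^\infty(\pd M)$ such that
$$W(u_1,\dots,u_m)=\omega\,\pd_\nu u_1\cdots\pd_\nu u_m$$
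on any open part of $\pd M$ where all the $u_l$ vanish. To prove that $W$ is a generator, it remains to show that $\omega=0$ on $\pd M\setminus\Gamma$.

Let $\phi_l\in\cC_0^\infty(M^\circ)$. Apply \eqref{ellb} to $\Theta=S(t)\phi_1\otimes\dots\otimes S(t)\phi_m$, multiply by $e^{-zt}$ and integrate over $(0,\infty)$. By Step 4, the terms of $\mathfrak b$ that contain $\eta$ vanish. We obtain
\bel{bd}\int_0^\infty e^{-zt}\int_{\pd M}\omega\,\pd_\nu\psi\prod_{l=1}^m\pd_\nu S(t)\phi_l\,dt=U_W(\phi_1\otimes\dots\otimes\phi_m)=0.\ee

We extend this identity to $\cD$ in two stages. For $\phi_1\in\cC_0^\infty(M^\circ)$, the function $\pd_\nu S(t)\phi_1$ is smooth and vanishes to infinite order at $t=0$. By \eqref{smooth}, the left side of \eqref{bd} is then continuous in $\phi_2,\dots,\phi_m\in L^2(M)$. So it vanishes for $\phi_2,\dots,\phi_m\in\cD$. With such functions fixed, it is continuous in $\phi_1\in L^2(M)$, because
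$$\|\pd_\nu S(t)\phi_1\|_{L^2(\pd M)}\leq C\|S(t)\phi_1\|_{H^{7/4}(M)}\leq C(1+t^{-7/8})e^{ct}\|\phi_1\|_{L^2(M)}.$$
Hence the left side of \eqref{bd} vanishes for all $\phi_1,\dots,\phi_m\in\cD$.

Replace each $\phi_l$ by $S(s)\phi_l$, multiply by $e^{-zs}$ and differentiate at $s=0$. This gives
$$\int_{\pd M}\omega\,\pd_\nu\psi\,\pd_\nu\phi_1\cdots\pd_\nu\phi_m=0,\quad\phi_1,\dots,\phi_m\in\cD.$$
The space $\cD$ is dense in $H^2(M)\cap H^1_0(M)$, so its normal traces are dense in $L^2(\pd M)$. Removing the factors one at a time, we find $\omega\,\pd_\nu\psi=0$. Finally, take $\eta\geq0$, $\eta\neq0$. The maximum principle and Hopf's lemma give $\pd_\nu\psi<0$ on $\pd M\setminus\Gamma$. Therefore $\omega=0$ there.\qed

\section{Proof of Theorem \ref{t2}}

Step 1 describes the action of the gauge and proves that equivalent models satisfy \eqref{all}. Steps 2 and 3 prove the converse.

\textbf{Step 1.} A \emph{formal model} is a pair of series $\sum F_m$, $\sum N_m$ satisfying \eqref{lin}, where $F_m\in\cP_m^2$ and $N_m$ is a first order operator over $\Gamma$, homogeneous of degree $m$. Formulas \eqref{um} and \eqref{Lam} define $\Lambda_m$ for formal models.

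Let $W$ be a generator of degree $m$. Define series $F^{(s)}$ and $N^{(s)}$ by
$$F^{(s)}[e^{sW}[u]]=(e^{sW})'[u]F[u],\qquad N^{(s)}[e^{sW}[u]]=N[u].$$
Differentiation in $s$ gives
\bel{flow}\pd_sF^{(s)}[u]=W'[u]F^{(s)}[u]-(F^{(s)})'[u]W[u],\qquad\pd_sN^{(s)}[u]=-(N^{(s)})'[u]W[u].\ee
These equations can be solved degree by degree, since their right sides raise the degree by $m-1$.

If $G$ is of second order, so is $W'[u]G[u]-G'[u]W[u]$. Indeed, in both terms the third derivatives of $u$ occur only through
$$\sum_{a,b,c}\frac{\pd W}{\pd u_a}\frac{\pd G}{\pd u_{bc}}\,u_{abc}.$$
If $G$ is of first order over $\Gamma$, so is $G'[u]W[u]$, because the coefficients of $W$ vanish on $\Gamma$. Hence $(\tilde F,\tilde N)=(F^{(1)},N^{(1)})$ is a formal model. By \eqref{flow}, it agrees with $(F,N)$ in degrees less than $m$, and
\bel{change}\tilde F_m=F_m+\cL W,\qquad\tilde N_m[u]=N_m[u]-\beta\pd_\nu(W[u]).\ee

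By polarization, $W(u_1,\dots,u_m)=0$ on $\pd M$ when all $u_l$ lie in $\mathcal E$. Solving $\pd_sw=W[w]$ degree by degree, we see that $e^W$ does not change the boundary values of a series $\sum\epsilon^nu_n$ with $u_n\in\mathcal E$. The same is true of the map $\Psi_1$ of Definition \ref{d1}. Thus each of these maps, and each composition $\Psi$, sends the formal solution with input $\epsilon h$ to the formal solution of the transformed model with the same input and the same flux. They therefore preserve all the operators $\Lambda_n$. In particular, equivalent models satisfy \eqref{all}.

\textbf{Step 2.} From now on we assume \eqref{all}. In this step we use only $m=1$. For $\eta\in\cC_0^\infty(\Gamma)$ and large $z>0$, let $p^j_z$ solve $(z-L^j)p_z^j=0$ with boundary value $\eta$. Taking the Laplace transform of \eqref{all} for inputs $\theta(t)\eta(x)$, we obtain
\bel{ell}\beta_1\pd_{\nu_1}p_z^1+\gamma_1\eta=\beta_2\pd_{\nu_2}p_z^2+\gamma_2\eta\quad\mbox{on }\Gamma.\ee

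We first recover $\beta$, and drop the index $j$ for a moment. Let $r$ be the distance to $\pd M$, let $\chi$ be smooth and supported in a thin collar of $\pd M$, and put $\zeta=\chi e^{-\sqrt zr}$. Then $(z-L^*)\zeta=O(\sqrt ze^{-\sqrt zr})$, which is bounded in $L^1(M)$ as $z\to\infty$. The maximum principle gives $|p_z|\leq\max|\eta|$. By Green's formula,
$$\int_{\pd M}\chi\,\pd_\nu p_z=\sqrt z\int_{\pd M}\chi\eta+O(1).$$
Thus $z^{-1/2}\pd_\nu p_z\to\eta$ in the sense of distributions, and \eqref{ell} yields $\beta_1=\beta_2$. In case (ii), \eqref{ell} then gives $\gamma_1=\gamma_2$, and we take for $\Psi_1$ the identity.

Consider case (i). The map $\eta\mapsto\pd_{\nu_j}p_z^j$ is a pseudodifferential operator with principal symbol $|\xi|_{g_j}$ on $T^*\pd M_j$ (see \cite{LU}). By \eqref{ell}, $g_1$ and $g_2$ induce the same metric on $\Gamma$. Write $B_j=2\nabla\varphi_j$, so that
$$L^j=e^{-\varphi_j}(\Delta_{g_j}-V_j)e^{\varphi_j}$$
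with $V_j$ smooth and real. Let $\lambda_1^j<\lambda_2^j<\cdots$ be the Dirichlet eigenvalues of $-\Delta_{g_j}+V_j$. Let $(\phi^j_{k,l})_l$ be orthonormal bases of the eigenspaces, and put
$$K_k^j(x,x')=\sum_l\pd_{\nu_j}\phi^j_{k,l}(x)\,\pd_{\nu_j}\phi^j_{k,l}(x'),\quad x,x'\in\Gamma.$$
For fixed $k$ the traces in this sum are linearly independent by (U1), so $K_k^j\neq0$.

Both sides of \eqref{ell} extend meromorphically to $z\in\C$. Green's formula gives
$$(z+\lambda_k^j)\langle e^{\varphi_j}p_z^j,\phi^j_{k,l}\rangle=-\int_\Gamma e^{\varphi_j}\eta\,\pd_{\nu_j}\phi^j_{k,l}.$$
Hence the poles are the points $-\lambda_k^j$, and the residues are the operators with kernels $-\beta_j(x)e^{\varphi_j(x')-\varphi_j(x)}K_k^j(x,x')$. It follows that $\lambda_k^1=\lambda_k^2$ and
$$e^{\varphi_1(x')-\varphi_1(x)}K_k^1(x,x')=e^{\varphi_2(x')-\varphi_2(x)}K_k^2(x,x').$$
The kernels $K_1^j$ are symmetric, and they are positive by Hopf's lemma. Exchanging $x$ and $x'$, we see that $\varphi_1-\varphi_2$ is constant on $\Gamma$. We normalize this constant to be zero. Then $K_k^1=K_k^2$ for all $k$. By linear independence, the multiplicities agree, and the eigenbases can be chosen with the same normal derivatives on $\Gamma$.

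We now use the inverse spectral theorem with data on a part of the boundary \cite[Section 4.4]{KKL}. It concerns Dirichlet Schr\"odinger operators with smooth real potentials on smooth compact connected Riemannian manifolds that share an open part $\Gamma$ of their boundaries. It states that the eigenvalues, together with the normal derivatives on $\Gamma$ of an orthonormal eigenbasis, determine the manifold and the potential up to an isometry fixing $\Gamma$.

We obtain an isometry $\iota:M_2\to M_1$, equal to the identity on $\Gamma$, with $V_2=V_1\circ\iota$. Put $\kappa=e^{\varphi_1\circ\iota-\varphi_2}$ and $\Psi_1u=\kappa(u\circ\iota)$. Then $\kappa=1$ on $\Gamma$ and $L^2\Psi_1=\Psi_1L^1$, so $\Psi_1p_z^1=p_z^2$. Since $\beta_1=\beta_2$, the difference $N_1^2\Psi_1-N_1^1$ is a multiplication operator on $\Gamma$. It vanishes by \eqref{ell}.

\textbf{Step 3.} Replace the first model by its transform under $\Psi_1$. We now have two formal models on $M_2$ that satisfy \eqref{all} and agree in degree one.

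Suppose that they agree in all degrees less than some $m\geq2$. Then $u_n^1=u_n^2$ for $n<m$ in \eqref{um}, and $w=u_m^2-u_m^1$ solves \eqref{w} with $Q=F_m^2-F_m^1$. By \eqref{Lam} and \eqref{all},
$$\pd_\nu w=R[v^h]\ \mbox{ on }\R\times\Gamma,\qquad R=\beta^{-1}(N_m^1-N_m^2).$$
Proposition \ref{p1} provides a generator $W_m$ such that
$$F_m^2=F_m^1+\cL W_m,\qquad N_m^2[u]=N_m^1[u]-\beta\pd_\nu(W_m[u]).$$
By \eqref{change}, the transform of the first model under $e^{W_m}$ agrees with the second model up to degree $m$. By Step 1 it is a formal model, and \eqref{all} still holds. Induction on $m$ produces generators $W_2,W_3,\dots$ for which \eqref{equiv} holds in every degree.\qed

\section{Proof of Theorem \ref{t3}}

Let $K\subset J^1M$ be the set of spatial $1$-jets taken by the given solutions on $[0,\tau]\times M$. It is compact and contains the zero section. Choose a smooth function $G\geq0$ that is flat on $K$ and positive outside $K$. Then $(M,F+G,N)$ is a model, and the given functions solve its equation.

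Fix $x_0\in M^\circ$. For a classical solution, the $1$-jet at $x_0$ is H\"older continuous in $t$ with exponent $1/2$. Hence $K\cap J^1_{x_0}M$ has Hausdorff dimension at most $2$. As $J^1_{x_0}M$ has dimension $d+1\geq3$, this set has empty interior.

By Lemma \ref{l2}, there is a subspace of $\cC_0^\infty((0,\tau/2)\times\Gamma)$ of dimension $d+1$ on which the map sending $h$ to the $1$-jet of $v^h(\tau/2)$ at $x_0$ is bijective. This map is the differential at $0$ of the corresponding map for $u^h$. By the inverse function theorem, there are arbitrarily small $h$ in this subspace with $G[u^h](\tau/2,x_0)>0$.

Let $\tilde u^h$ be the solution for $F+G$ with such an input. The difference $p=\tilde u^h-u^h$ has zero initial and lateral values, and
$$\pd_tp-\big((F+G)[\tilde u^h]-(F+G)[u^h]\big)=G[u^h]\geq0.$$
For small $h$, the left side is a linear uniformly parabolic operator with bounded coefficients applied to $p$. The right side is positive at $(\tau/2,x_0)$. The strong maximum principle and Hopf's lemma give $\pd_\nu p<0$ on $(\tau/2,\tau)\times\pd M$. At a fixed point of $\Gamma$, and for small jets, $N$ is strictly increasing in $\pd_\nu u$ because $\beta>0$. The two fluxes therefore differ.\qed

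\section{Proof of Corollaries \ref{c1} and \ref{c2}}

\textbf{Proof of Corollary \ref{c1}.} By Theorems \ref{t1} and \ref{t2}, the models are equivalent. Conditions (a) and (b) are invariant under diffeomorphisms, so we may assume that $\iota$ is the identity. It suffices to prove that $\kappa=1$ and that all $W_m$ vanish.

In degree one, \eqref{equiv} reads $L^2(\kappa u)=\kappa L^1u$ and $N_1^2(\kappa u)=N_1^1u$. In case (a) we have $L^j1=0$ and $\gamma_j=0$. Taking $u=1$, we see that $\kappa-1$ solves $L^2(\kappa-1)=0$ with zero Cauchy data on $\Gamma$. So $\kappa=1$ by (U1). In case (b), the terms of order two give $g_1=g_2$ and those of order one give $d\kappa=0$. So $\kappa=1$ again.

Suppose that $W_n=0$ for $2\leq n<m$. In degree $m$, \eqref{equiv} gives
\bel{deg}\cL W_m=F_m^2-F_m^1,\qquad\beta\pd_\nu(W_m[u])=N_m^1[u]-N_m^2[u].\ee
In case (b), $F_m^2-F_m^1$ contains no derivatives, so $W_m=0$ by Lemma \ref{l3}(1). In case (a), the part of its symbol of degree two in $\xi_1$ does not depend on $\xi_2,\dots,\xi_m$. By Lemma \ref{l3}(2) and symmetry, $W_m[u]=w(x)u^m$ for some function $w$, which vanishes on $\Gamma$. Taking $u=1$ in \eqref{deg} gives $L^1w=0$ and $\pd_\nu w|_\Gamma=0$. Hence $w=0$ by (U1).

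This proves \eqref{c1a} for the Taylor series. The last assertion follows by analytic continuation in each fibre.\qed

\medskip
\textbf{Proof of Corollary \ref{c2}.} We take $F^j[u]=\rho_j^{-1}\dive(a_j\nabla u)$ and $N^j[u]=a_j\nabla u\cdot n_j$. Condition \eqref{lin} holds with $g_j^{-1}=a_j(\cdot,0)/\rho_j(\cdot,0)$. The operator $L^j$ is symmetric for the density $\rho_j(x,0)dx$, so (i) holds, and (a) is clear. Let $\iota$ be given by Corollary \ref{c1}.

Pulling back the first equation by $\iota$ changes its coefficients by the formulas of the statement. It preserves the form of the flux, because $\iota$ is the identity on $\Gamma$. We may therefore assume that $\iota$ is the identity, and we must show that the coefficients agree.

Regard $\rho_j$ and $a_j$ as formal power series in $u$, and put $\theta=\rho_2/\rho_1$. The coefficients of $\nabla^2u$ in \eqref{c1a} give $a_2=\theta a_1$. The terms linear in $\nabla u$ give $\dive_xa_2=\theta\dive_xa_1$. Hence $a_1\nabla_x\theta=0$, and $\theta$ does not depend on $x$. The equality of the series $N^1$ and $N^2$ gives $\theta=1$ on $\Gamma$, and thus everywhere. By analyticity in $u$, we have $\rho_1=\rho_2$ and $a_1=a_2$.

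Finally, suppose that the original conductivities are scalar and that $n_1=n_2$ on $\Gamma$. Then $\iota$ is conformal. On $\Gamma$ its differential fixes tangent vectors and preserves the inward side, so $\iota'$ is the identity there. If $d=2$, then $\iota$ is holomorphic and equals the identity on a boundary arc. If $d\geq3$, then by Liouville's theorem $\iota$ is a M\"obius map, and it has two fixed points at which its differential is the identity. In both cases $\iota$ is the identity.\qed

\end{document}
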